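\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{propn}{Proposition}
\theoremstyle{definition}
\newtheorem{fct}[prop]{Fact}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf Claim #1:}}
\newcommand{\pf}{\par\noindent{\em Proof:} }

\begin{document}

\title{Geometric triviality of the second Painlev\'e equations\\ by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short algebraic proof of Nagloo's theorem that the equation
$P_{II}(\alpha):\;y''=2y^3+ty+\alpha$ is geometrically trivial whenever
$\alpha\notin 1/2+\mathbb{Z}$. The proof needs neither the
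Hrushovski--Sokolovi\'c trichotomy nor any other model theory. It also shows
that every strongly minimal polynomial system in the plane is geometrically
trivial.
\end{abstract}
\maketitle

%--------------------------------------------------------------------
\section{Introduction}

In this paper we return to the algebraic relations among solutions of the second
Painlev\'e equation $P_{II}(\alpha):\;y''=2y^3+ty+\alpha$, where
$\alpha\in\mathbb{C}$ and $t'=1$. Our aim is an elementary proof of the main
result of Nagloo \cite{Nagloo}:

\begin{propn}
Let $\alpha\notin 1/2+\mathbb{Z}$ and let $K$ be any differential field
containing $\mathbb{Q}(\alpha,t)$, for instance $\mathbb{C}(t)$. Let
$y_1,\ldots,y_n$, $n\geq2$, be solutions of $P_{II}(\alpha)$ in a differential
field extension of $K$. If $y_1,y_1',\ldots,y_n,y_n'$ are algebraically dependent
over $K$, then so are $y_i,y_i',y_j,y_j'$ for some $i<j$.
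\end{propn}

This property is called geometric triviality. Nagloo and Pillay \cite{NagPil}
had obtained it for transcendental $\alpha$. The general case is an input to the
recent classification, by Eagles and Nagloo \cite{EagNag}, of all the algebraic
relations in the second Painlev\'e family.

The proof in \cite{Nagloo}, which is the one relied on in \cite{EagNag}, starts
from the irreducibility theorem of \cite{NouOka,UmeWat} and has three further
ingredients. The trichotomy of Hrushovski and Sokolovi\'c \cite{HruSok}, a deep
theorem on differentially closed fields, relates a non-trivial equation of order
two to the Manin kernel of an abelian variety. A count of multiplicities then
produces a multivalued correspondence between solutions. Lastly, such
correspondences are excluded by substituting Puiseux series into the nonlinear
equation and computing the possible exponents.

We start from the same irreducibility theorem, and otherwise use only textbook
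algebra. The strategy is to differentiate a hypothetical relation among three
solutions $x,y,z$. If $x$ is moved while $z$ is held fixed, then $y$ moves too,
and we obtain two independent algebraic solutions of the {\em linear} equation
\[u''=(6y^2+t)u.\]
Linearity and irreducibility force these solutions to be polynomials in $y,y'$.
The divergence of each vector field $(u,u')$ is a constant, so some nonzero
solution has divergence zero. It then has a polynomial Hamiltonian, and this
contradicts irreducibility. No trichotomy, Manin kernels or multiplicities are
needed, and the exponent computation shrinks to a single comparison of orders.

Several of the ideas are borrowed. Expanding in powers of $y-\beta$, using
irreducibility to see that $(y-\beta)'$ has nonzero constant term, and then
exchanging $y$ with $y'$, is the method of Nishioka \cite{Nishioka} as used in
\cite{Nagloo}. We apply it to the linearized equation in place of the original
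one. Linearization is a familiar tool in the subject: see Nishioka
\cite{Nishioka93} on the first Painlev\'e equation, Casale and Weil
\cite{CasWei} on irreducibility, and Pillay and Ziegler \cite{PilZie} on the
geometry of strongly minimal sets. The closing computation combines two classical
facts of mechanics: the divergence of a symmetry of an area preserving flow is
conserved, and an area preserving symmetry yields a first integral (Noether's
theorem).

Section 2 contains the definitions and the passage from a relation to solutions
of the linearized equation (Proposition \ref{linearize}). Section 3 rules out
these solutions for $P_{II}(\alpha)$ and so completes the proof (Proposition
\ref{main}). In Section 4 we extend the argument to planar polynomial systems.

%--------------------------------------------------------------------
\section{Preliminaries}

All fields have characteristic $0$, and differential fields carry one derivation,
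written $'$. We write $C_F$ for the constants of a differential field $F$,
$F^{alg}$ for its algebraic closure, and $F\gen{y}$ for $F(y,y',y'',\ldots)$.
Extensions are allowed to have new constants. We often use the following standard
fact.

\begin{fct}\label{extend}
If $E\subseteq N\subseteq L$ are fields and $N$ is algebraic over $E$, then every
derivation $E\to L$ extends uniquely to a derivation $N\to L$.
\end{fct}

In particular $F^{alg}$ is a differential field, and the partial derivatives with
respect to a transcendence basis of a field extension are defined on the whole
extension.

Fix a differential field $K_0$ and a polynomial $f\in K_0[Y]$, put $f_Y=df/dY$,
and consider the equation
\begin{equation}\label{eq}
y''=f(y).
\end{equation}
Let $K\supseteq K_0$ be a differential field. Solutions $y_1,\ldots,y_n$ of
\eqref{eq} in a differential field extension of $K$ are {\em independent} over
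$K$ if $y_1,y_1',\ldots,y_n,y_n'$ are algebraically independent over $K$. A
single solution with this property is {\em generic} over $K$.

\begin{defn}\label{defs}
(i) Equation \eqref{eq} is {\em strongly minimal} if $tr.deg(K\gen{y}/K)\neq1$
for every differential field $K\supseteq K_0$ and every solution $y$. In other
words, $y$ is either generic or algebraic over $K$.

\noindent(ii) It is {\em geometrically trivial} if, over every differential field
$K\supseteq K_0$, any $n\geq2$ pairwise independent solutions are independent.
\end{defn}

These are the usual model theoretic notions in algebraic form
\cite[Section 2]{NagPil}. Since $K$ is arbitrary, (ii) covers both the countable
fields in the definition of \cite{Nagloo} and the field $\mathbb{C}(t)$.

We first show that a failure of triviality is visible on the linearized equation.

\begin{prop}\label{linearize}
Suppose that \eqref{eq} is strongly minimal but not geometrically trivial. Then
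there are an algebraically closed differential field $F\supseteq K_0$ and a
solution $y$, generic over $F$, such that $u''=f_Y(y)u$ has two solutions in
$F\gen{y}^{alg}$ that are linearly independent over $C_F$.
\end{prop}

\begin{proof}
Take a family of solutions that is dependent but pairwise independent over some
$K$, and pass to a minimal dependent subfamily. This has at least three members.
After adjoining all but three of them to $K$, we have solutions $x,y,z$ that are
dependent but pairwise independent over $K$. By strong minimality each is
algebraic over the differential field generated by $K$ and the other two, so we
may put
\[N=K\gen{x,y}^{alg}=K\gen{x,z}^{alg}=K\gen{y,z}^{alg}.\]

Adjoin to $N$ four indeterminates $a_1,a_1',a_2,a_2'$, and extend the derivation
as the notation suggests, with $a_i''=f_Y(x)a_i$. Let $L$ be the algebraic
closure of the resulting field and let $F=K\gen{x,a_1,a_2}^{alg}\subseteq L$.
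Then $y$ is generic over $F$ and $L=F\gen{y}^{alg}$. Since
$a_1a_2'-a_2a_1'\neq0$, the space $V=C_Fa_1+C_Fa_2$ has dimension $2$ over $C_F$.

For $a\in V$ define a derivation $D_a:N\to L$ by
\[D_a=a\frac{\partial}{\partial x}+a'\frac{\partial}{\partial x'},\]
where the partial derivatives refer to the transcendence basis $x,x'$ of $N$ over
$K\gen{z}$. The commutator $g\mapsto D_a(g')-(D_ag)'$ is again a derivation
$N\to L$. It vanishes on $K\gen{z}$ and at $x$, and its value at $x'$ is
$f_Y(x)a-a''=0$. By Fact \ref{extend} it is zero, that is, $D_a$ commutes with
$'$. Hence
\[(D_ay)''=D_a(f(y))=f_Y(y)\,D_ay.\]

It remains to see that the $C_F$-linear map $a\mapsto D_ay$ is injective on $V$.
If $D_ay=0$, then $D_a(y')=0$ too. So $D_a$ vanishes on $K\gen{y,z}$, hence on
$N$, and $a=D_ax=0$.
\end{proof}

%--------------------------------------------------------------------
\section{Geometric triviality and the linearized second Painlev\'e equations}

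Throughout this section $\alpha\notin\frac12+\mathbb{Z}$,
$K_0=\mathbb{Q}(\alpha,t)$ and $f=2Y^3+tY+\alpha$. The one result on
$P_{II}(\alpha)$ that we quote is the irreducibility theorem, in the form known
as Umemura's Condition (J).

\begin{fct}[\cite{NouOka,UmeWat}; see also {\cite[Section 2]{EagNag}}]\label{J}
Let $K$ be a differential field extension of $\mathbb{C}(t)$, and extend its
derivation to the polynomial ring $K[Y,P]$ by $Y'=P$, $P'=f(Y)$. Then no
$g\in K[Y,P]\setminus K$ divides $g'$.
\end{fct}

\begin{rmk}\label{sm}
As observed in \cite{NagPil}, it follows that $P_{II}(\alpha)$ is strongly
minimal. Indeed, suppose $K\supseteq K_0$ and $tr.deg(K\gen{y}/K)=1$. The kernel
of $K[Y,P]\to K[y,y']$ is a differential prime ideal of height one, so it is
generated by some $g\notin K$ that divides $g'$. This divisibility persists when
constants are adjoined to $K$ so that it contains $\mathbb{C}(t)$, contrary to
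Fact \ref{J}.
\end{rmk}

We also need a classical fact on algebraic functions. For an algebraically closed
field $k$, let $k\gen{\gen{s}}=\bigcup_{e\geq1}k((s^{1/e}))$ be the algebraically
closed field of Puiseux series. The {\em order} of a nonzero series is its least
exponent, and $\mathbb{N}=\{0,1,2,\ldots\}$.

\begin{fct}\label{entire}
Let $v$ be transcendental over $k$ and let $u\in k(v)^{alg}$. Suppose that for
each $\beta\in k$, every $k(v)$-embedding of $k(v)^{alg}$ in
$k\gen{\gen{v-\beta}}$ sends $u$ into $k[[v-\beta]]$. Then $u\in k[v]$.
\end{fct}

Indeed, $k(v,u)/k(v)$ can ramify only over $\infty$. If $d$ is its degree, the
Riemann--Hurwitz formula gives $-2\leq-2d+(d-1)$, so $d=1$. Thus $u$ is a
rational function without finite poles.

\begin{lem}\label{poly}
Let $y$ be a solution of $P_{II}(\alpha)$, generic over an algebraically closed
differential field $F\supseteq K_0$. Put $p=y'$ and $R=F[y,p]$. If
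$u\in F\gen{y}^{alg}$ satisfies $u''=qu$ with $q\in R$, then $u\in R$.
\end{lem}

\begin{proof}
Let $(v,w)$ be either $(y,p)$ or $(p,y)$, and let $k=F(w)^{alg}$. The ring $k[v]$
is closed under $'$. For $v',w'\in R\subseteq k[v]$, and differentiating the
minimal equation over $F(w)$ of an element $b\in k$ gives $b'\in k+kw'$. Fix
$\beta\in k$ and put $s=v-\beta$, so that $k[v]=k[s]$.

\claim{1} The polynomial $s'\in k[s]$ has nonzero constant term.
\pf Otherwise $(s)$ is a differential ideal, and $k[s]/(s)$ is a differential
field extension of $F$. The image $\bar y$ of $y$ in it is a solution of
$P_{II}(\alpha)$, and $F\gen{\bar y}\cong F(\beta,w)$ has transcendence degree
$1$ over $F$. This contradicts Remark \ref{sm}.

\claim{2} Every $k(s)$-embedding of $F\gen{y}^{alg}=k(s)^{alg}$ in
$k\gen{\gen{s}}$ sends $u$ into $k[[s]]$.
\pf Since $b'\in k[s]$ for all $b\in k$, the formula
\[\Big(\sum_r b_rs^r\Big)'=\sum_r b_r's^r+s'\sum_r rb_rs^{r-1}\]
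defines a derivation of $k\gen{\gen{s}}$. It agrees with the given derivation on
$k(s)$, and so on $k(s)^{alg}$ by Fact \ref{extend}. It preserves $k[[s]]$, and
by Claim 1 it takes a series of order $r\neq0$ to one of order exactly $r-1$.

Write $u=g+h$, where $g\in k[[s]]$ and $h$ collects the terms whose exponents are
not in $\mathbb{N}$. Then
\[h''-qh=qg-g''\in k[[s]].\]
If $h\neq0$, it has some order $r\notin\mathbb{N}$. The left hand side then has
order $r-2\notin\mathbb{N}$, which is absurd. This proves the claim.
\medskip

By Fact \ref{entire}, $u\in k[v]$. The two choices of $(v,w)$ give
$u\in F(p)^{alg}[y]$ and $u\in F(y)^{alg}[p]$. By the first, $u=\sum b_iy^i$ with
$b_i\in F(p)^{alg}$. By the second, some power of $\partial/\partial p$ kills
$u$, and hence kills each $b_i$. As $F$ is algebraically closed, $b_i\in F[p]$.
\end{proof}

\begin{prop}\label{main}
If $\alpha\notin\frac12+\mathbb{Z}$, then $P_{II}(\alpha)$ is geometrically
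trivial.
\end{prop}

\begin{proof}
Let $F,y,p,R$ be as in Lemma \ref{poly}, put $q=6y^2+t$, and let $S$ be the space
of solutions of $u''=qu$ in $F\gen{y}^{alg}$. By Remark \ref{sm} and Proposition
\ref{linearize}, it suffices to prove that $\dim_{C_F}S\leq1$. By Lemma
\ref{poly}, $S\subseteq R$. We write partial derivatives on $R$ as subscripts,
and show that the $C_F$-linear map
\[c(u)=u_y+(u')_p\]
embeds $S$ in $C_F$.

For $g\in R$ we have $g'=g^*+pg_y+f(y)g_p$, where $g^*$ is obtained by
differentiating the coefficients of $g$. Therefore
\begin{equation}\label{comm}
(g')_y=(g_y)'+qg_p,\qquad (g')_p=(g_p)'+g_y.
\end{equation}

\claim{1} If $H\in R$ and $H'\in F$, then $H\in F$.
\pf Otherwise $F(H)$ is a differential field over which $F\gen{y}$ has
transcendence degree $1$, contrary to Remark \ref{sm}.

\claim{2} If $u\in S$, then $c(u)\in C_F$.
\pf By \eqref{comm}, and since $q_p=0$,
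\[c(u)'=\big((u')_y-qu_p\big)+\big((qu)_p-(u')_y\big)=0.\]
Now apply Claim 1.

\claim{3} If $u\in S$ and $c(u)=0$, then $u=0$.
\pf Since $u_y=-(u')_p$, there is a polynomial $H\in R$ with $H_p=u$ and
$H_y=-u'$. By \eqref{comm},
\[(H')_y=-u''+qu=0,\qquad (H')_p=u'-u'=0.\]
So $H'\in F$. By Claim 1, $H\in F$, and hence $u=H_p=0$.
\end{proof}

%--------------------------------------------------------------------
\section{Further comments}

The proof in \cite{Nagloo} shows along the way that interalgebraic generic
solutions of $P_{II}(\alpha)$ generate the same differential field. That step
uses the exact form of the equation, and our argument neither needs nor recovers
it. We used the form of $f$ only through Fact \ref{J}. With small changes the
argument applies to any system
\begin{equation}\label{system}
y_1'=f_1(y_1,y_2),\qquad y_2'=f_2(y_1,y_2),\qquad f_1,f_2\in K_0[Y_1,Y_2],
\end{equation}
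over any differential field $K_0$. Here Definition \ref{defs} is read with the
pair $y=(y_1,y_2)$ in place of $(y,y')$.

\begin{prop}\label{planar}
If the system \eqref{system} is strongly minimal, then it is geometrically
trivial.
\end{prop}

\begin{proof}
Suppose not, and let $A=(\partial f_i/\partial Y_j)$. Choose $K,x,y,z,N$ as in
the proof of Proposition \ref{linearize}. Adjoin to $N$ a $2\times2$ matrix $M$
of indeterminates with $M'=A(x)M$, and put $F=K(x,M)^{alg}$ and $R=F[y_1,y_2]$.
For each column $a$ of $M$, the derivation
$a_1\,\partial/\partial x_1+a_2\,\partial/\partial x_2$ commutes with $'$ as
before. So the columns of $U=(\partial y_i/\partial x_j)M$ are solutions of
$u'=A(y)u$ with entries in $F(y)^{alg}$. Moreover $\det U\neq0$, because $x$ and
$y$ are both transcendence bases of $N$ over $K(z)$.

The proof of Lemma \ref{poly} shows that $U$ has entries in $R$. The only change
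is in Claim 2, where $h$ is now a vector: if its least exponent is
$r\notin\mathbb{N}$, then that of $h'-A(y)h$ is $r-1\notin\mathbb{N}$.

Let $\tau$ be the trace of $A(y)$, so that $(\det U)'=\tau\det U$. An irreducible
factor $g\in R$ of $\det U$ would divide $g'$, and $R/(g)$ would then provide a
solution of transcendence degree $1$ over $F$. Hence $\det U\in F$, and so
$\tau\in F$.

Write $\partial_i=\partial/\partial y_i$ on $R$. In place of \eqref{comm} we have
\[\partial_i(g')=(\partial_ig)'+\sum_jA_{ji}(y)\,\partial_jg.\]
For a solution $u\in R^2$ of $u'=A(y)u$, put $c(u)=\partial_1u_1+\partial_2u_2$.
The formula gives $c(u)'=u_1\partial_1\tau+u_2\partial_2\tau=0$, so
$c(u)\in C_F$ as before. Some nonzero $C_F$-combination $u$ of the columns of $U$
therefore has $c(u)=0$. Choose $H\in R$ with $\partial_2H=u_1$ and
$\partial_1H=-u_2$; then $H\notin F$. The same formula gives
$\partial_i(H')=\tau\,\partial_iH$ for $i=1,2$, that is, $H'-\tau H\in F$. So
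$F(H)$ is a differential field over which $y$ has transcendence degree $1$, a
contradiction.
\end{proof}

Proposition \ref{planar} applies to the polynomial Hamiltonian forms of all the
Painlev\'e equations, at every parameter for which Condition (J) holds. It
matters that strong minimality is assumed on the whole affine plane, since the
Manin kernel of a non-isotrivial elliptic curve is strongly minimal of order two
and is not geometrically trivial.

For $\alpha\in\frac12+\mathbb{Z}$ Condition (J) fails. However, Eagles and Nagloo
\cite[Section 3]{EagNag} deduce geometric triviality for the generic solutions at
these parameters from the case $\alpha=0$, by the transformations of Gambier and
B\"acklund. With Proposition \ref{main} as its input, that result too no longer
depends on the trichotomy.

%--------------------------------------------------------------------
\end{document}
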